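\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}

\title{Double Samelson products in the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip 16pt

\maketitle

\begin{abstract}
The multiplication of a compact Lie group localized at a prime $p$ is understood in detail only when $p$ is large compared with the rank. We find a relation that holds in every rank: if $p\ge 5$ and $G$ is $\U(n)$, $\SU(n)$, $\Sp(n)$ or $\Spin(2n+1)$, then the Samelson product of any two Samelson products vanishes in $\pi_*(G)_{(p)}$. We also show that the double commutator map of $\SU(n)_{(p)}$ is null-homotopic for $2n<p^{(p-1)/2}$. Both results follow from a vanishing theorem for Whitehead products in complex Stiefel manifolds, which is proved by unitary calculus.
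\end{abstract}


\section{Introduction}

Let $G$ be a compact connected Lie group and let $p$ be a prime. The commutator of $G$ assigns to maps $\alpha\colon A\to G_{(p)}$ and $\beta\colon B\to G_{(p)}$ their Samelson product $\langle\alpha,\beta\rangle\colon A\wedge B\to G_{(p)}$, and this operation makes $\pi_*(G)_{(p)}$ a graded Lie algebra. McGibbon \cite{M} determined the primes at which a simple Lie group is homotopy commutative; for $\SU(n)$ they are the primes $p>2n$. Kaji and Kishimoto \cite{KK} then asked how non-commutative $G_{(p)}$ is at the other primes. This paper gives an upper bound for the classical groups that does not depend on the rank.

We first recall what is known. Zabrodsky \cite{Z} showed that the unitary and symplectic groups are homotopy solvable, and Hopkins \cite{Ho} showed that they are homotopy nilpotent. Neither theorem gives a bound that is uniform in the rank. Precise results have come from the mod $p$ decomposition of $G$, which is manageable when $p$ is large. For the exceptional groups, the Samelson products of the factors were studied by Hasui, Kishimoto and Ohsita \cite{HKO} at regular primes, and by Hasui, Kishimoto, Miyauchi and Ohsita \cite{HKMO} at quasi-regular primes. Theriault \cite{Th} found the homotopy nilpotency class in most of the latter cases. For $\SU(n)$ the class has been computed in the same range, with the following consequence.

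\begin{theorem}
[Kaji and Kishimoto \cite{KK}, and Kishimoto \cite{Ki}]
\label{known}
If $p>5$ and $n<2p$, then the homotopy nilpotency class of $\SU(n)_{(p)}$ is at most $3$.
\end{theorem}

A group or a graded Lie algebra is \emph{metabelian} if its derived length is at most $2$, that is, if any two commutators commute. Nilpotency of class at most $3$ implies this property. Our main result says that on homotopy groups it survives with no restriction on $n$.

\begin{theorem}
\label{main}
Let $G$ be $\U(n)$, $\SU(n)$, $\Sp(n)$ or $\Spin(2n+1)$, where $n$ is arbitrary. If $p\ge 5$, then
$$\langle\langle\alpha,\beta\rangle,\langle\gamma,\delta\rangle\rangle=0\quad\text{for all }\alpha,\beta,\gamma,\delta\in\pi_*(G)_{(p)}.$$
If $p=3$, then $\pi_*(G)_{(p)}$ has derived length at most $3$.
\end{theorem}

For $p\ge 5$ this is best possible.

\begin{corollary}
\label{length}
For $p\ge 5$ and $n\ge 2$, the derived length of $\pi_*(\SU(n))_{(p)}$ is $2$ if $p<2n$, and is $1$ if $p>2n$.
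\end{corollary}

We say that $G_{(p)}$ is \emph{homotopy metabelian} if the map $G_{(p)}^4\to G_{(p)}$ given by $(a,b,c,d)\mapsto[[a,b],[c,d]]$ is null-homotopic. In that case all double Samelson products vanish, including those of the factors of the mod $p$ decomposition. We prove this stronger property in a range of ranks that grows faster than exponentially in $p$.

\begin{theorem}
\label{space}
Let $p$ be odd, and let $G$ be $\U(n)$, $\SU(n)$, $\Sp(n/2)$ for $n$ even, or $\Spin(n)$ for $n$ odd.
\begin{enumerate}
\item The group $[X,G_{(p)}]$ is metabelian for every CW-complex $X$ with $\dim X<2np^{(p-1)/2}$.
\item If $2n<p^{(p-1)/2}$, then $G_{(p)}$ is homotopy metabelian.
\end{enumerate}
\end{theorem}

For example, $\SU(n)_{(11)}$ is homotopy metabelian for $n\le 80525$, whereas Theorem \ref{known} covers $n\le 21$. Theorems \ref{main} and \ref{space} are deduced from the following result on Stiefel manifolds. Earlier $p$-local descriptions of their loop spaces, such as Beben's \cite{Be}, bound $k$ in terms of $p$. Here $k$ may grow in proportion to $N$.

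\begin{theorem}
\label{Stiefel}
Let $p$ be odd, let $N,k\ge 1$, and put $M=(\U(N+k)/\U(N))_{(p)}$.
\begin{enumerate}
\item If $2k-1\le(p-2)N$, then all Whitehead products in $\pi_*(M)$ vanish.
\item Put $q=\lfloor 2pN/(2N+2k-1)\rfloor$. The group $[X,\Omega M]$ is abelian for every CW-complex $X$ with $\dim X<2Np^q$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether the bound on $n$ in Theorem \ref{space} (2) is needed, or whether the derived length of $\pi_*(\U(n))_{(2)}$ is bounded. For all primes and all ranks together we only obtain a bound of order $\log\log n$ (Proposition \ref{loglog}). For $\Spin(2n)$ and $p\ge 5$ we obtain derived length at most $4$ (Remark \ref{typeD}).
\end{remark}

The proof has three parts. The first is the lifting of Samelson products in a unitary group to the loop space of a Stiefel manifold, which goes back to Bott \cite{B2} and was developed by Hamanaka and Kono \cite{HK} and in \cite{HKMO}. It reduces everything to Theorem \ref{Stiefel}. The second part lets $N$ vary and places the Stiefel manifold in its Weiss tower \cite{We}. By Arone and Mahowald \cite{AM}, the layers of this tower occur only in degrees that are powers of $p$. The first layer is a stunted projective space, and has recently been used to study the homotopy of unitary groups \cite{CHO}. Chorny and Scherer \cite{CS} showed that long Whitehead products vanish in a finite stage of a Goodwillie tower, but we have to kill a single product in every stage. The third part does this. We split the source of the commutator into homogeneous pieces, and use loop coordinates (Section 4) or the bar construction (Section 5) to discard pieces whose degrees are not powers of $p$. What is left has too small a dimension to map to any layer. The underlying reason is that a sum of two powers of an odd prime is far below the next power.


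\section{The Weiss tower of a Stiefel manifold}

Until Section 6, spaces and spectra are localized at a fixed prime $p$. We fix $N,k\ge 1$ and put
$$w=2(N+k)-1.$$
Let $\J$ be the topological category of finite dimensional complex inner product spaces and linear isometries. For $V\in\J$ we write $v=\dim_\C V$. By a \emph{functor} we mean a continuous functor from $\J$ to based spaces or to spectra. We work in the homotopy theory of such functors with objectwise equivalences. Thus maps and homotopies are natural in $V$, and $[X,Y]$ is the set of homotopy classes of maps of functors. If $X$ takes values in spaces and $E$ in spectra, then $[X,E]$ means $[\Sigma^\infty X,E]=[X,\Omega^\infty E]$. Put
$$\bS_m(V)=\Sigma^\infty S^{\C^m\otimes V}.$$

We use the following facts from unitary calculus; see \cite[\S\S5--9]{We} with its erratum, and \cite{Ta}. Part (2) includes \cite[Corollary 8.3]{We}, and the last formula in (3) comes from \cite[Example 5.7]{We}.

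\begin{theorem}
[Weiss \cite{We}, and Taggart \cite{Ta}]
\label{calculus}
\begin{enumerate}
\item Every functor $F$ has a universal map $F\to T_lF$ to a polynomial functor of degree $\le l$. The construction $T_l$ preserves fiber sequences and depends only on the values $F(V)$ with $v$ large. If a map is $(2(l+1)v-c)$-connected for some constant $c$ and all large $v$, then $T_l$ takes it to an equivalence.
\item If $F$ takes values in spaces and $T_0F\simeq *$, then for $l\ge 1$ there is a fiber sequence
$$T_lF\to T_{l-1}F\to\Omega^\infty\Sigma\D_l,\qquad\D_l=(\Theta_l\wedge\bS_l)_{h\U(l)}.$$
Here $\Theta_l$ is a spectrum with $\U(l)$-action, and $F\mapsto\Theta_l$ preserves fiber sequences.
\item The functor $\bS_m$ is polynomial of degree $\le m$, and $T_{m-1}\bS_m\simeq *$. The spectrum of maps $\bS_m\to E$ is contractible if $E$ is polynomial of degree $<m$. It is $\Theta_{h\U(l-m)}$ if $E=(\Theta\wedge\bS_l)_{h\U(l)}$ and $m\le l$.
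\end{enumerate}
\end{theorem}

Define
$$W(V)=\J(\C^k,\C^N\oplus V\oplus\C^k),\qquad H=\Omega W,$$
where $W(V)$ is based at the inclusion of the last summand. Then $W(0)$ is the space $M$ of Theorem \ref{Stiefel}, and $T_0W\simeq *$. From now on $\Theta_l$ and $\D_l$ refer to $F=W$. We count $1$ as a power of $p$. The next proposition is a consequence of \cite{AM}; compare Arone's description of the tower of $B\U(V)$ in \cite{A3}.

\begin{proposition}
\label{tower}
\begin{enumerate}
\item $\Theta_l$ is $2lN$-connected, and $\D_l\simeq *$ unless $l$ is a power of $p$.
\item The fiber of $W(0)\to T_lW(0)$ is $2(l+1)N$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Forgetting the first vector of a frame gives a fiber sequence $S^{2N+1}\wedge S^V\to W(V)\to W'(V)$, where $W'$ is the functor attached to $(N+1,k-1)$. By induction on $k$, it is enough to prove the assertions for $V\mapsto S^{2a+1}\wedge S^V$ with $a\ge N$. The Goodwillie tower of the identity converges on these spheres \cite{G}. Its $l$-th layer is the infinite loop space of
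$$(\partial_l\wedge S^{l(2a+1)}\wedge S^{\C^l\otimes V})_{h\Sigma_l},$$
where $\partial_l$ is a wedge of spheres of dimension $1-l$ \cite{J}. So the fiber of the map to the $l$-th stage is $2(l+1)(a+v)$-connected. By Theorem \ref{calculus} (1), this tower is the Weiss tower (cf. \cite{ADL}), and its $l$-th coefficient spectrum $\U(l)_+\wedge_{\Sigma_l}(\partial_l\wedge S^{l(2a+1)})$ is $2la$-connected. As the spheres are odd dimensional, the $l$-th layer is $p$-locally contractible unless $l$ is a power of $p$ \cite{AM}.
\end{proof}

Together with Theorem \ref{calculus} (3), this gives:

\begin{corollary}
\label{vanishing}
If $e\le 2lN$ or $m>l$, then $[\Sigma^e\bS_m,\D_l]=0$.
\end{corollary}


\section{Stable layers of iterated loop spaces}

In Sections 3, 4 and 5 the prime $p$ is odd, and homology has coefficients in $\F_p$.

For $m\ge 1$ and $e\in\Z$, we call $\Sigma^e\bS_m$ a \emph{cell} of \emph{weight} $m$ and \emph{dimension} $e$. A spectrum valued functor is \emph{finite} if it is built from finitely many cells by cofiber sequences. It is \emph{tame} if for each $l$ it admits a map to a finite functor which is $(2(l+1)v-c)$-connected for some constant $c$ and all large $v$. For a tame functor $E$, let $E_{[m]}$ be the fiber of $T_mE\to T_{m-1}E$. The construction $T_m$ is exact, fixes the cells of weight $\le m$, and kills the others. Hence $T_0E\simeq *$, and $E_{[m]}$ is built from the weight $m$ cells of any approximation as above with $l\ge m$. Moreover $E\to T_lE$ is $(2(l+1)v-c)$-connected for a suitable $c$. For a space valued functor $X$ we write $X_{[m]}=(\Sigma^\infty X)_{[m]}$.

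\begin{lemma}
\label{tame}
Let $E$ and $E'$ be tame.
\begin{enumerate}
\item $E\wedge E'$ is tame, and naturally $(E\wedge E')_{[m]}\simeq\bigvee_{a+b=m}E_{[a]}\wedge E'_{[b]}$.
\item Fix $l$. For $v$ large, the homology of $E(V)$ in degrees less than $(2l+1)v$ is naturally $\bigoplus_{m\le l}H_*(E_{[m]}(V))$. The $m$-th summand lies in degrees whose distance from $2mv$ is bounded independently of $v$.
\item A self-map of $E_{[m]}$ which is a homology isomorphism for all large $v$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $E$ by the fibers of the maps $E\to T_{a-1}E$, and $E'$ likewise. In the product filtration of $E\wedge E'$, the $m$-th term is $(2mv-c)$-connected for some $c$, and the $m$-th quotient is the stated wedge. This wedge is built from cells of weight $m$, so Theorem \ref{calculus} (1) applies.

(2) The cell $\Sigma^e\bS_m(V)$ is a sphere of dimension $2mv+e$, and $T_lE$ has finitely many cells.

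(3) The cofiber takes values in finite $p$-local spectra, so it is contractible for large $v$. Being polynomial, it is then contractible for all $V$.
\end{proof}

\begin{lemma}
\label{cells}
For $i\ge 1$, the functor $\Sigma^\infty\Omega^iW$ is tame, and $(\Omega^iW)_{[m]}$ is built from cells of dimension at most $mw-i$.
\end{lemma}

\begin{proof}
Miller's filtration \cite{Mi} of $W(V)$ is natural in $V$. Its $m$-th quotient is the Thom space of $\mathrm{ad}(\xi)\oplus\mathrm{Hom}(\xi,\C^N\oplus V)$, where $\xi$ is the tautological bundle over the Grassmannian of $m$-planes in $\C^k$. So $\Sigma^\infty W$ is finite, and its cells of weight $m$ have dimension at most
$$2m(k-m)+m^2+2mN\le mw.$$
The same bound then holds for all smash powers of $W$.

Now take the Goodwillie tower of $Y\mapsto\Sigma^\infty\Omega^iY$ \cite{A1,AK} and put $Y=W(V)$. Its $s$-th layer is
$$\mathcal{C}(i,s)_+\wedge_{\Sigma_s}(\Sigma^{-i}\Sigma^\infty W(V))^{\wedge s},$$
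where $\mathcal{C}(i,s)$ is the space of $s$ little $i$-cubes. The map to its $l$-th stage is $(2(l+1)v-c)$-connected for large $v$. The group $\Sigma_s$ acts freely on $\mathcal{C}(i,s)$, and the quotient is equivalent to a finite complex of dimension at most $i(s-1)$. So the $s$-th layer is finite, with weight $m$ cells of dimension at most $i(s-1)-is+mw=mw-i$.
\end{proof}

Let $X=\Omega^iW$ with $i\ge 1$. The splitting $\Sigma^\infty X_+\simeq S^0\vee\Sigma^\infty X$ and the loop multiplication give a product $\mu\colon\Sigma^\infty X\wedge X\to\Sigma^\infty X$. This product and the reduced diagonal induce maps
$$\mu_{a,b}\colon X_{[a]}\wedge X_{[b]}\to X_{[a+b]},\qquad\Delta_{a,b}\colon X_{[a+b]}\to X_{[a]}\wedge X_{[b]}.$$

\begin{lemma}
\label{binomial}
If $a,b\ge 1$ and $\binom{a+b}{a}$ is prime to $p$, then $\mu_{a,b}\circ\Delta_{a,b}$ is an equivalence.
\end{lemma}

\begin{proof}
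Put $m=a+b$ and take $v$ large. We consider graded Hopf algebras only in degrees less than $(2m+1)v$, and all of them will be concentrated at bounded distance from the multiples of $2v$. The \emph{weight} of a class is the integer nearest to its degree divided by $2v$. Products and coproducts preserve weights. Let $\pi_j$ be the projection to weight $j$, and let $\psi_j$ be the composite of the coproduct, $\pi_j\otimes 1$, and the product. Call a Hopf algebra \emph{binomial} if for each $u\le m$ its weight $u$ part has a finite filtration which is preserved by all $\psi_j$, and on whose quotients $\psi_j$ acts as $\binom{u}{j}$. By Lemma \ref{tame}, the composite $\mu_{a,b}\circ\Delta_{a,b}$ induces $\psi_a$ on the weight $m$ part of $H_*(X(V))$, and it suffices to show that $H_*(X(V))$ is binomial. We use induction on $k$.

For $k=1$, the space $X(V)$ is an iterated loop space of an odd sphere. Since $p$ is odd, its homology is a graded commutative algebra generated by classes obtained from the fundamental class by Dyer--Lashof operations and Bocksteins \cite{C}. The weights of these generators are powers of $p$. Filter by the powers of the augmentation ideal $I$. If $x_1,\ldots,x_t$ are generators of weights $u_1,\ldots,u_t$ with sum $u$, then modulo $I^{t+1}$ the operator $\psi_j$ multiplies $x_1\cdots x_t$ by the number of subsets of the factors having total weight $j$. This number is the coefficient of $z^j$ in
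$$(1+z^{u_1})\cdots(1+z^{u_t})\equiv(1+z)^u\mod p.$$
So the homology is binomial.

For $k>1$, apply $\Omega^i$ to the fiber sequence in the proof of Proposition \ref{tower}. Its homology Serre spectral sequence is a spectral sequence of Hopf algebras, and $E^2$ is a tensor product of two binomial ones. On a tensor product we have $\psi_j=\sum_{j'+j''=j}\psi_{j'}\otimes\psi_{j''}$, so $E^2$ is binomial by Vandermonde's identity. The differentials have total degree $-1$, so they preserve weights and commute with each $\psi_j$. Hence $E^\infty$ is binomial. The operators $\psi_j$ on $H_*(X(V))$ preserve the Serre filtration and induce those on $E^\infty$, which completes the induction.
\end{proof}

\begin{proposition}
\label{evaluation}
If $m$ is not a power of $p$, then the evaluation $\Sigma\Omega X\to X$ induces the null map $(\Sigma\Omega X)_{[m]}\to X_{[m]}$.
\end{proposition}

\begin{proof}
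We can write $m=a+b$ with $a,b\ge 1$ and $\binom{m}{a}$ prime to $p$. By Lemma \ref{binomial}, $\Delta_{a,b}$ has a left inverse. The reduced diagonal of a suspension is naturally null-homotopic, so the composite $(\Sigma\Omega X)_{[m]}\to X_{[m]}\xrightarrow{\Delta_{a,b}}X_{[a]}\wedge X_{[b]}$ is null.
\end{proof}

The following lemma will be used when the two factors of a Samelson product have very different degrees.

\begin{lemma}
\label{Z}
Let $Y$ be a space valued functor such that $Y(\C^u)$ is $r$-connected for some $u\ge 1$, and let $\alpha\colon S^r\to Y(0)$ be a map. There is a map of functors $Z\to Y$ whose value at $0$ is $\alpha$, such that $\Sigma^\infty Z$ is finite and all its cells have dimension at most $r$.
\end{lemma}

\begin{proof}
Put $J_j(V)=\J(\C^j,V)_+$, and let $Z$ be the cofiber of $S^r\wedge J_u\to S^r\wedge J_0$. Then $Z(0)=S^r$. By the Yoneda lemma, $\alpha$ is a map $S^r\wedge J_0\to Y$ whose restriction to $S^r\wedge J_u$ is null, so it extends to $Z$.

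The space $\J(\C^{j+1},V)$ is the sphere bundle of a vector bundle over $\J(\C^j,V)$ whose sum with $\C^j$ is the trivial bundle $V$. Hence the cofiber of $\Sigma^\infty J_{j+1}\to\Sigma^\infty J_j$ is $\Sigma^{-2j}J_j\wedge\bS_1$. By induction on $j$, these cofibers are finite with cells of dimension at most $0$. Since $\Sigma^\infty Z$ is built from their $r$-fold suspensions, the lemma follows.
\end{proof}


\section{Whitehead products in Stiefel manifolds}

In this section we assume $2k-1\le(p-2)N$, or equivalently
\begin{equation}
\label{narrow}
w\le pN.
\end{equation}
For $i\ge 1$ put $Y_i=\Sigma^{i-1}\Omega^iW$. The evaluation maps form a tower $\cdots\to Y_3\to Y_2\to Y_1=H$. By Lemma \ref{cells}, $(Y_i)_{[m]}$ is built from cells of dimension at most $mw-1$. By Proposition \ref{evaluation}, the map $(Y_{i+1})_{[m]}\to(Y_i)_{[m]}$ is null unless $m$ is a power of $p$. Note that the fiber of $T_lH\to T_{l-1}H$ is $\Omega^\infty\Sigma^{-1}\D_l$.

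\begin{proposition}
\label{kill}
Let $l$ be a power of $p$ and let $i\ge 1$.
\begin{enumerate}
\item The map $[Y_i\wedge Y_i,\Sigma^{-1}\D_l]\to[Y_{i+l}\wedge Y_{i+l},\Sigma^{-1}\D_l]$ is zero.
\item If $\Sigma^\infty Z$ is finite with cells of dimension at most $lN$, then the map $[Z\wedge Y_i,\Sigma^{-1}\D_l]\to[Z\wedge Y_{i+l},\Sigma^{-1}\D_l]$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $E_j=\Sigma^\infty Y_j\wedge Y_j$. We claim that for $m\le l$ the map
$$[(E_j)_{[m]},\Sigma^{-1}\D_l]\to[(E_{j+1})_{[m]},\Sigma^{-1}\D_l]$$
is zero. By Lemma \ref{tame}, we may treat each summand $(Y_j)_{[a]}\wedge(Y_j)_{[b]}$ separately, where $a,b\ge 1$ and $a+b=m$. If $a$ or $b$ is not a power of $p$, then the map into this summand is null. Otherwise $a,b\le l/p$, because $a,b<l$. By \eqref{narrow}, the cells of the summand then have dimension at most $2lw/p-2<2lN$. So the summand has no essential maps to $\Sigma^{-1}\D_l$ by Corollary \ref{vanishing}. This proves the claim.

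There is a cofiber sequence $(E_{j+1})_{[m]}\to T_mE_{j+1}\to T_{m-1}E_{j+1}$. So the claim implies that if a map $E_j\to\Sigma^{-1}\D_l$ factors through $T_mE_j$ for some $m\le l$, then its restriction to $E_{j+1}$ factors through $T_{m-1}E_{j+1}$. Every map $E_i\to\Sigma^{-1}\D_l$ factors through $T_lE_i$. After $l$ restrictions it factors through $T_0E_{i+l}\simeq *$.

(2) Put $E_j=\Sigma^\infty Z\wedge Y_j$, and consider a summand $Z_{[a]}\wedge(Y_j)_{[b]}$ with $a+b\le l$. If $b$ is not a power of $p$, then the map into it is null. Otherwise $b\le l/p$, and its cells have dimension at most $lN+lw/p-1<2lN$. So the claim holds again, and we conclude as in (1).
\end{proof}

\begin{proof}
[Proof of Theorem \ref{Stiefel} (1)]
If $N=1$, then $M=\SU(k+1)$ is an H-space, so we assume $N\ge 2$. We show that $\langle\alpha,\beta\rangle=0$ for $\alpha\in\pi_r(H(0))$ and $\beta\in\pi_s(H(0))$ with $r\le s$. Let $c\colon H\wedge H\to H$ be the reduced commutator map. For $l\ge 0$, let $\lambda(l)-1$ be the sum of the powers of $p$ that do not exceed $l$. Then $\lambda(l)-1\le 3l/2$.

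We first show by induction on $l$ that
\begin{equation}
\label{first}
Y_{\lambda(l)}\wedge Y_{\lambda(l)}\to H\wedge H\xrightarrow{c}H\to T_lH
\end{equation}
is null. This is clear for $l=0$. If it holds for $l-1$, then the map $Y_{\lambda(l-1)}\wedge Y_{\lambda(l-1)}\to T_lH$ lifts to $\Omega^\infty\Sigma^{-1}\D_l$. If $l$ is not a power of $p$, then this functor is contractible. If $l$ is a power of $p$, then $\lambda(l)=\lambda(l-1)+l$ and Proposition \ref{kill} (1) applies.

Put $l_0=\lfloor r/N\rfloor$ and $l_1=\lfloor s/N\rfloor$. As $N\ge 2$, we have $\lambda(l_0)-1\le r$ and $\lambda(l_1)-1\le s$. So by adjunction, $\alpha$ lifts to $Y_{\lambda(l_0)}(0)$ and $\beta$ lifts to $Y_{\lambda(l_1)}(0)$. Apply Lemma \ref{Z} to the lift of $\alpha$ to get a map $Z\to Y_{\lambda(l_0)}$. We next show that
\begin{equation}
\label{second}
Z\wedge Y_{\lambda(l)}\to H\wedge H\xrightarrow{c}H\to T_lH
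\end{equation}
is null for $l\ge l_0$. For $l=l_0$ it factors through \eqref{first}. For $l>l_0$ we have $r\le lN$, so the induction continues by Proposition \ref{kill} (2).

Evaluating \eqref{second} for $l=l_1$ at $V=0$, we see that $\langle\alpha,\beta\rangle$ maps to zero in $\pi_{r+s}(T_{l_1}H(0))$. By Proposition \ref{tower}, the fiber of $H(0)\to T_{l_1}H(0)$ is $(2(l_1+1)N-1)$-connected. Since $2(l_1+1)N>2s\ge r+s$, we get $\langle\alpha,\beta\rangle=0$.
\end{proof}


\section{The bar construction and the commutator map}

We now drop the assumption \eqref{narrow} and study the commutator on all of $H\wedge H$. No extra loop coordinates are available here, and the bar filtration of $W$ will take their place. We need the stable splitting of the Mitchell--Richter filtration, in its natural form.

\begin{theorem}
[Arone \cite{A2}]
\label{split}
The Weiss tower of $\Sigma^\infty H$ splits. That is, for each $l$ there is an equivalence of functors $T_l\Sigma^\infty H\simeq\bigvee_{m\le l}H_{[m]}$.
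\end{theorem}

Let $C$ be the normalized bar complex of $H$, regarded as a chain complex in the homotopy category of spectrum valued functors. Thus $C_0=*$, and for $t\ge 1$,
$$C_t=\Sigma^\infty H^{\wedge t},\qquad d=\sum_{j=1}^{t-1}(-1)^j\,1^{\wedge(j-1)}\wedge\mu\wedge 1^{\wedge(t-j-1)}.$$
Let $C_{[a]}$ be the complex formed by the layers of weight $a$. We write $\kappa(a)$ for the sum of the digits of $a$ in base $p$. Our aim is to contract $C_{[a]}$ in degrees less than $\kappa(a)$.

We begin with the algebraic model. Let $L_t$ be the free $\Z_{(p)}$-module on the ordered partitions of $\{1,\ldots,a\}$ into $t$ non-empty blocks. The differential $d\colon L_t\to L_{t-1}$ is the alternating sum of the maps that merge two adjacent blocks. The following lemma is closely related to the known value of the projective dimension of an exterior power as a polynomial representation; see \cite{To}.

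\begin{lemma}
\label{Coxeter}
There are $\Sigma_a$-equivariant maps $h\colon L_t\to L_{t+1}$ for $t<\kappa(a)$ such that $dh+hd=1$ on $L_t$ for $t<\kappa(a)$.
\end{lemma}

\begin{proof}
Up to a shift, $L$ is the augmented chain complex of the barycentric subdivision of the boundary of a simplex with $a$ vertices. So its homology is concentrated in degree $a$. For a subgroup $R\subset\Sigma_a$, the ordered partitions fixed by $R$ span a subcomplex $L(R)$, which is the same kind of complex for the set of $R$-orbits. A $p$-subgroup has at least $\kappa(a)$ orbits, so in that case $L(R)$ is exact in degrees less than $\kappa(a)$.

Let $P$ be a Sylow $p$-subgroup of $\Sigma_a$. By induction on $t$, we construct a $P$-equivariant $h$ such that $h(x)\in L(P_x)$ for each ordered partition $x$ with stabilizer $P_x$. Take one $x$ from each $P$-orbit. The faces of $x$ are fixed by $P_x$, so $x-h(dx)$ is a cycle in $L(P_x)$. Choose $h(x)\in L(P_x)$ with this boundary, and extend equivariantly. Finally, average $h$ over $\Sigma_a/P$, whose order is prime to $p$.
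\end{proof}

\begin{lemma}
\label{contraction}
There is a chain map $g_a\colon C_{[a]}\to C_{[a]}$ which is chain homotopic to zero, and which induces the identity on $H_*((C_t)_{[a]}(V))$ for $t<\kappa(a)$ and $v$ large.
\end{lemma}

\begin{proof}
The homology of $H(V)$ is the quotient of $H_*(\Omega\SU(N+v+k))$ by its generators of degree less than $2(N+v)$. So it is a polynomial algebra $\Sym(A)$, where $A$ has a basis in degrees $2(N+v+j)$ for $0\le j<k$ (see \cite{B1}). For $v$ large these generators are primitive for degree reasons, and Lemma \ref{tame} identifies $H_*(H_{[m]}(V))$ with $\Sym^m(A)$ for $m\le a$. Hence, compatibly with the differentials,
$$H_*((C_t)_{[a]}(V))\cong\bigoplus_{\substack{a_1+\cdots+a_t=a\\a_i\ge 1}}\Sym^{a_1}(A)\otimes\cdots\otimes\Sym^{a_t}(A)\cong(L_t\otimes A^{\otimes a})_{\Sigma_a}.$$

Every equivariant map $L_t\to L_{t+1}$ is a $\Z_{(p)}$-linear combination of maps $f_\nu$, indexed by matrices $\nu=(\nu_{ij})$ of non-negative integers. Here $f_\nu$ sends $(x_1,\ldots,x_t)$ to the sum of all $(y_1,\ldots,y_{t+1})$ such that $|x_i\cap y_j|=\nu_{ij}$. On the tensor product of symmetric powers, $f_\nu$ comultiplies the $i$-th factor into $\bigotimes_j\Sym^{\nu_{ij}}(A)$, permutes the factors, and multiplies those with the same $j$. It is therefore induced by a map of functors $(C_t)_{[a]}\to(C_{t+1})_{[a]}$, composed of the maps $\Delta_{*,*}$, a permutation, and the maps $\mu_{*,*}$, where zero entries of $\nu$ are omitted. Lift the maps $h$ of Lemma \ref{Coxeter} in this way, put $h=0$ in degrees $t\ge\kappa(a)$, and define $g_a=dh+hd$.
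\end{proof}

Replace $H$ by an equivalent group valued functor, and identify $W$ with $BH$. Let $P_1=\Sigma H\subset P_2\subset\cdots$ be the bar filtration of $W$, and put
$$Q_s=(W\vee W)\cup\bigcup_{i+j\le s}P_i\times P_j\subset W\times W.$$
Then $Q_1=W\vee W$, and $Q_2$ contains $\Sigma H\times\Sigma H$. Let $K$ be the total complex of $C\wedge C$, so that $K_t=\bigvee_{i+j=t}C_i\wedge C_j$. We have $\Sigma^\infty Q_t/Q_{t-1}\simeq\Sigma^tK_t$ for $t\ge 2$, and the connecting maps between successive quotients give the differential of $K$. Recall that $q=\lfloor 2pN/w\rfloor$.

\begin{lemma}
\label{exact}
If $l$ is a power of $p$ and $2\le t\le q$, then the sequence
$$[\Sigma^tK_{t-1},\Sigma\D_l]\to[\Sigma^tK_t,\Sigma\D_l]\to[\Sigma^tK_{t+1},\Sigma\D_l]$$
is exact.
\end{lemma}

\begin{proof}
By Theorem \ref{split}, $T_lK_u\simeq\bigvee_{m\le l}(K_u)_{[m]}$ for every $u$. By Theorem \ref{calculus} (3), the differential has no components that lower the weight, and its weight preserving components are those of $K_{[m]}$. So the sequence has a finite filtration whose quotients are the corresponding sequences for $K_{[m]}$ with $m\le l$. It suffices to show that these are exact.

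By Lemma \ref{cells}, the cells of $(K_u)_{[m]}$ have dimension at most $mw-u$. If $mw\le 2lN$, then all three groups vanish by Corollary \ref{vanishing}.

Suppose $mw>2lN$. The complex $K_{[m]}$ is the sum of the complexes $C_{[a]}\wedge C_{[b]}$ with $a,b\ge 1$ and $a+b=m$. Since $a,b<l$, we have $a\le\kappa(a)l/p$ and $b\le\kappa(b)l/p$. Thus
$$\kappa(a)+\kappa(b)\ge\frac{mp}{l}>\frac{2pN}{w}\ge t.$$
The chain map $g=1-(1-g_a)\wedge(1-g_b)$ of $C_{[a]}\wedge C_{[b]}$ is chain homotopic to zero. If $i+j\le t$, then $i<\kappa(a)$ or $j<\kappa(b)$. So by Lemma \ref{contraction}, $g$ induces the identity on the homology of the terms of degree at most $t$, for $v$ large. By Lemma \ref{tame} (3), $g$ is an equivalence in degrees $t-1$ and $t$.

Now apply $[\Sigma^t(-),\Sigma\D_l]$ and write $\delta$ for the coboundary. If $z$ is a cocycle of degree $t$, then $g^*z=\delta y$ for some $y$. Writing $y=g^*y'$, we get $g^*z=g^*\delta y'$, and hence $z=\delta y'$.
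\end{proof}

\begin{proposition}
\label{restriction}
If $l$ is a power of $p$ and $2\le s\le q+1$, then the restriction $[Q_s/Q_1,\Sigma\D_l]\to[Q_{s-1}/Q_1,\Sigma\D_l]$ is zero.
\end{proposition}

\begin{proof}
Take $\varphi\in[Q_s/Q_1,\Sigma\D_l]$. We show by induction on $t\le s-1$ that $\varphi$ vanishes on $Q_t/Q_1$, the case $t=1$ being trivial. If $\varphi$ vanishes on $Q_{t-1}/Q_1$, then it comes from a class on $Q_s/Q_{t-1}$. The restriction $z$ of this class to $Q_t/Q_{t-1}$ extends over $Q_{t+1}/Q_{t-1}$, so it is a cocycle. By Lemma \ref{exact} it is a coboundary. Hence $z$ factors through the connecting map $Q_t/Q_{t-1}\to\Sigma(Q_{t-1}/Q_1)$, and its pullback to $Q_t/Q_1$ is zero.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{Stiefel} (2)]
If $q=0$, then $[X,\Omega M]$ is trivial, so we assume $q\ge 1$. We claim that for $0\le j\le q-1$, the map
$$Q_1=W\vee W\xrightarrow{\rm fold}W\to T_{p^j}W$$
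extends over $Q_{q+1-j}$. By Theorem \ref{calculus} (2), the obstruction to lifting an extension $Q_s\to T_{l-1}W$ to an extension $Q_s\to T_lW$ is a class in $[Q_s/Q_1,\Sigma\D_l]$, natural with respect to restriction. For $l=1$ this group vanishes, because the layers of $Q_s/Q_1$ have weight at least $2$. This proves the case $j=0$. For $l=p^j$ with $j\ge 1$, we have $T_{l-1}W\simeq T_{p^{j-1}}W$, and there is an extension over $Q_{q+2-j}$ by induction. Its obstruction vanishes on $Q_{q+1-j}$ by Proposition \ref{restriction}. This proves the claim.

Take $j=q-1$ and $V=0$, and put $T=T_{p^{q-1}}W(0)\simeq T_{p^q-1}W(0)$. Then the map $\Sigma\Omega M\vee\Sigma\Omega M\to T$ extends over the product. So the Samelson product of the loop map $\Omega M\to\Omega T$ with itself is trivial, and the homomorphism $[X,\Omega M]\to[X,\Omega T]$ has abelian image. By Proposition \ref{tower}, this homomorphism is injective when $\dim X<2Np^q$.
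\end{proof}


\section{Samelson products in the classical groups}

From now on we indicate localizations explicitly. For $m>n$, the fiber sequence $\U(m)/\U(n)\to B\U(n)\to B\U(m)$ gives a loop map
$$\partial\colon\Omega(\U(m)/\U(n))\to\U(n).$$
On homotopy classes of maps from any CW-complex, the image of $\partial$ is the kernel of the map induced by $\U(n)\to\U(m)$. The inclusion $\U(n)\to\U(2n)$ is homotopic to its conjugate by the matrix that exchanges the two blocks, and the images of these two homomorphisms commute. Hence for $m=2n$ the image of $\partial$ contains all commutators and all Samelson products. The same statements hold after localization.

For odd $p$, the homomorphisms
\begin{equation}
\label{Harris}
\SU(n)\to\U(n),\qquad\Sp(n)\to\U(2n),\qquad\Spin(2n+1)\to\U(2n+1)
\end{equation}
have $p$-local left homotopy inverses; for the last two this is due to Harris \cite{Ha}. So they are injective on $p$-local homotopy classes of maps, and it suffices to treat $G=\U(n)$.

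\begin{proof}
[Proof of Theorem \ref{main}]
By Theorem \ref{Stiefel} (1), the kernel of $\pi_*(\U(n))_{(p)}\to\pi_*(\U(m))_{(p)}$ is an abelian ideal whenever $2m-1\le pn$. For $p\ge 5$ we can take $m=2n$, and then this ideal contains all Samelson products.

For $p=3$, put $m=\lfloor(3n+1)/2\rfloor$. Then $2m-1\le 3n$ and $4n-1\le 3m$. So the maps induced by $\U(n)\to\U(m)$ and $\U(m)\to\U(2n)$ both have abelian kernels. Their composite kills all Samelson products, so the derived length is at most $3$.
\end{proof}

\begin{proof}
[Proof of Corollary \ref{length}]
For $p>2n$, the group $\SU(n)_{(p)}$ is homotopy commutative \cite{M}. For $5\le p<2n$, choose a multiple $m$ of $p$ with $n\le m\le 2n-1$, and write $m+1=i+j$ with $2\le i,j\le n$. By Bott \cite{B2}, the Samelson product of generators of $\pi_{2i-1}(\SU(n))$ and $\pi_{2j-1}(\SU(n))$ has image of order
$$\frac{m!}{(i-1)!\,(j-1)!}=m\binom{m-1}{i-1}$$
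in $\pi_{2m}(\U(m))$. So it is non-trivial at $p$, and Theorem \ref{main} gives the result.
\end{proof}

\begin{remark}
\label{typeD}
The kernel of $\pi_*(\SO(2n))\to\pi_*(\SO(2n+1))$ is the image of a loop map from $\Omega S^{2n}$. The latter space has homotopy nilpotency class at most $3$ (cf. \cite{BG}), so this kernel is metabelian. Hence $\pi_*(\Spin(2n))_{(p)}$ has derived length at most $4$ for all $p\ge 5$ and all $n$.
\end{remark}

The tower alone gives the following weaker bound, which needs no localization. As above, a group $G$ is homotopy solvable of length at most $d$ if the $d$-th derived word $G^{2^d}\to G$ is null-homotopic.

\begin{proposition}
\label{loglog}
For $n\ge 4$, the group $\U(n)$ is homotopy solvable of length at most $3+\lfloor\log_2\log_2n\rfloor$.
\end{proposition}

\begin{proof}
Put $d=2+\lfloor\log_2\log_2n\rfloor\ge 3$, $e=2^d-1$ and $X=\U(n)^{2^{d+1}}$. Then $n<2^{2^{d-1}}\le 2^{e-d}$, so $\dim X<2np^e$ for every prime $p$. Take $N=k=n$. By Proposition \ref{tower}, which holds also for $p=2$, the group $[X,\Omega W(0)]$ embeds in $[X,\Omega T_{p^e-1}W(0)]$. The space $T_{p^e-1}W(0)$ is built from a point by $e$ principal fibrations, so the latter group is nilpotent of class at most $e<2^d$. Its derived length is therefore at most $d$, and that of $[X,\U(n)_{(p)}]$ is at most $d+1$. The finitely generated nilpotent group $[X,\U(n)]$ embeds in the product of its localizations, so the same bound holds for it. Apply this to the projections of $X$.
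\end{proof}

\begin{proof}
[Proof of Theorem \ref{space}]
Apply Theorem \ref{Stiefel} (2) with $N=k=n$, so that $q=\lfloor 2pn/(4n-1)\rfloor\ge(p-1)/2$. If $\dim X<2np^{(p-1)/2}$, then the image of $\partial$ in $[X,\U(n)_{(p)}]$ is abelian and contains all commutators. Together with \eqref{Harris}, this proves (1). For (2), take $X=G^4$, whose dimension is at most $4n^2<2np^{(p-1)/2}$, and apply (1) to the four projections.
\end{proof}


\end{document}
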